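\documentclass[12pt]{article}
\usepackage{amsmath,amssymb,amsthm}
\usepackage[a4paper]{geometry}

\newcommand{\ep}{\varepsilon}
\newcommand{\topic}[1]{\paragraph{\textmd{\textit{#1}}}}
\numberwithin{equation}{section}
\newtheorem{thm}{Theorem}[section]
\newtheorem{lemma}[thm]{Lemma}
\theoremstyle{definition}
\newtheorem{rmk}[thm]{Remark}

\title{A quarter-period inequality for second order evolution equations
with time-dependent damping}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
Ghisi, Gobbino and Haraux proved that, for an abstract wave equation with
positive discrete spectrum, a suitable periodic damping coefficient makes
all solutions decay at any prescribed exponential rate.

We give a short proof of this theorem, with the same period and the same
decay estimate. A single inequality, obtained by variation of constants,
replaces the singular limit and the approximation arguments of the original
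proof.

We also recover their results on faster decay and on slowly varying
coefficients, and we improve their explicit rates for waves and plates.

\bigskip
\noindent\textbf{Mathematics Subject Classification 2020 (MSC2020):}
35B40, 35L90, 93D23.
\end{abstract}

\section{Introduction}

Let $A$ be a self-adjoint operator on a Hilbert space $H$, whose spectrum
$\{\lambda_k^2\}$, with $0<\lambda_1<\lambda_2<\cdots$, is either finite or
unbounded. Our subject is the equation
\begin{equation}\label{eq:PDE}
u''(t)+2\delta(t)u'(t)+Au(t)=0,
\end{equation}
with $u(0)\in D(A^{1/2})$ and $u'(0)\in H$. The problem is to choose the
coefficient $\delta(t)\geq 0$, independently of the data, so that the energy
\[
E(t):=|u'(t)|^2+|A^{1/2}u(t)|^2
\]
of every solution decays quickly.

\topic{Motivation and related literature}

With a constant coefficient, overdamping limits the decay rate. For the
string, Castro and Cox~\cite{CC} overcame this limit by means of
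space-dependent coefficients close to $1/x$. Stability under intermittent
or more general time-dependent damping is studied, among other places,
in~\cite{HMV,HST,K}.

Ghisi, Gobbino and Haraux~\cite{GGH} showed that a coefficient depending on
time alone can produce any exponential rate. Their main result is
Theorem~\ref{thm:PDE-fixed} below. Their coefficient treats each low
frequency $\lambda_k$ with two impulses at distance $\pi/(2\lambda_k)$, and
then treats all the high frequencies with a stretch of constant damping.

Their proof, the only one we know of, lets the impulses converge to Dirac
masses. It follows two special solutions in this limit, through the first
impulse, the pause and the second impulse, and then recombines them. Smooth
coefficients require a second approximation, based on continuous dependence
with respect to $\delta$ in $L^2$. In infinite dimension that approximation
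is carried out again, with a reinforced coercivity inequality.

\topic{ODEs with nonconstant dissipation}

We replace all these limiting arguments by one a priori estimate for
\begin{equation}\label{eq:ODE}
u''(t)+2\delta(t)u'(t)+\lambda^2u(t)=0.
\end{equation}
Let $\tau:=\pi/(2\lambda)$ be a quarter of the undamped period. For
\emph{every} bounded $\delta\geq 0$ that is symmetric about $\tau/2$, all
solutions satisfy
\begin{equation}\label{eq:key}
\sqrt{E(\tau)}\leq
\left[\exp\left(-\int_0^\tau\delta(t)\,dt\right)
+\int_0^\tau\delta(t)\sin(2\lambda t)\,dt\right]\sqrt{E(0)}.
\end{equation}
The weight $\sin(2\lambda t)$ vanishes at both endpoints, so the first
integral can be large while the second is small. Since only these two
integrals matter, smooth and piecewise constant coefficients are handled
together. Even a positive analytic coefficient will do
(Remark~\ref{rmk:analytic}).

The proof of~\eqref{eq:key} uses the classical van der Pol variables of
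averaging theory~\cite{SVM}. Their polar counterpart was applied to
oscillating damping by Ghisi and Gobbino~\cite{GG}. We have not found
\eqref{eq:key} itself in the literature.

\topic{PDEs with nonconstant dissipation}

To pass from one frequency to infinitely many we keep the design
of~\cite{GGH}. The pairs of impulses, the successive treatment of low
frequencies, and the use of constant damping with a standard modified energy
for high frequencies all come from that paper. None of its results is
assumed here.

For decay faster than all exponentials we simply raise the rate at dyadic
times. This is shorter than the gluing in~\cite{GGH}, and it gives better
rates in the examples.

\topic{More requirements on the damping coefficient}

It is also proved in~\cite{GGH}, through comparison for a Riccati equation
and a rotation lemma, that in~\eqref{eq:ODE} the coefficient may be taken
slowly varying and almost supercritical. We derive this from a classical
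fact of Floquet theory (see~\cite{MW} for background): a $2\times2$
monodromy matrix with zero trace has scalar square. Thus all seven theorems
of~\cite{GGH} are recovered. We do not revisit the lower bounds
of~\cite[Proposition~2.7]{GGH}.

\topic{Structure of the paper}

Section~\ref{sec:statements} contains the statements, and
section~\ref{sec:heuristics} the idea behind~\eqref{eq:key}. The proofs are
in section~\ref{sec:proofs}. Section~\ref{sec:applications} deals with waves
and plates.

\section{Statements}\label{sec:statements}

Damping coefficients are always nonnegative, measurable and locally bounded.
We write $x^+:=\max\{x,0\}$. Results of~\cite{GGH} are numbered as in its
arXiv version.

\subsection{Ordinary differential equations and systems}

Given positive numbers $\lambda_1,\ldots,\lambda_n$, not necessarily
distinct, consider the system
\begin{equation}\label{eq:system}
u_k''(t)+2\delta(t)u_k'(t)+\lambda_k^2u_k(t)=0,
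\qquad k=1,\ldots,n.
\end{equation}
Its energy is $E:=\sum_kE_k$, where $E_k:=|u_k'|^2+\lambda_k^2|u_k|^2$. We
allow each $u_k$ to take values in a Hilbert space, so as to
include~\eqref{eq:PDE} when the spectrum is finite. Let
\begin{equation}\label{eq:T}
T:=\frac{\pi}{2}\sum_{k=1}^n\frac{1}{\lambda_k}.
\end{equation}
The next two results contain \cite[Theorems~2.1--2.4]{GGH}, the single
equation being the case $n=1$.

\begin{thm}[ODEs, prescribed exponential rate]\label{thm:ODE-fixed}
For every $R>0$ there is a $T$-periodic damping coefficient, of class
$C^\infty$ or piecewise constant as desired, for which all solutions
to~\eqref{eq:system} satisfy
\[
E(t)\leq E(0)\exp\left(-R(t-T)^+\right)\qquad\forall t\geq0.
\]
\end{thm}

\begin{thm}[ODEs, arbitrary rate]\label{thm:ODE-any}
For every nonincreasing $\varphi:[0,+\infty)\to(0,+\infty)$ there is a
damping coefficient, of class $C^\infty$ or piecewise constant as desired,
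for which all solutions to~\eqref{eq:system} satisfy
\[
E(t)\leq E(0)\varphi(t)\qquad\forall t\geq T.
\]
\end{thm}

\subsection{Partial differential equations}

Now suppose that the spectrum of $A$ is an unbounded sequence
$\{\lambda_k^2\}$, with $0<\lambda_1<\lambda_2<\cdots$. Eigenspaces may have
any dimension. Solutions to~\eqref{eq:PDE} are weak solutions in
$C^0([0,+\infty),D(A^{1/2}))\cap C^1([0,+\infty),H)$. For $R>0$ we set
\[
\ell(R):=\pi\sum_{\lambda_k^2\leq2(R+\lambda_1)^2}\frac{1}{\lambda_k}.
\]
The following are \cite[Theorems~2.5 and~2.6]{GGH}.

\begin{thm}[PDE, prescribed exponential rate]\label{thm:PDE-fixed}
Let $R>0$ and $t_0:=\ell(R)$. There is a $t_0$-periodic damping coefficient,
of class $C^\infty$ or piecewise constant as desired, for which all
solutions to~\eqref{eq:PDE} satisfy
\begin{equation}\label{eq:decay}
E(t)\leq E(0)\exp\left(-R(t-t_0)^+\right)\qquad\forall t\geq0.
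\end{equation}
\end{thm}

\begin{thm}[PDE, superexponential rate]\label{thm:PDE-top}
There are a damping coefficient, of class $C^\infty$ or piecewise constant
as desired, and a nonincreasing $\varphi:[0,+\infty)\to(0,+\infty)$ with
\[
\lim_{t\to+\infty}\varphi(t)e^{Rt}=0\qquad\forall R>0,
\]
for which all solutions to~\eqref{eq:PDE} satisfy $E(t)\leq E(0)\varphi(t)$
for every $t\geq0$.
\end{thm}

As in~\cite{GGH}, the piecewise constant coefficient takes only two values
in Theorem~\ref{thm:ODE-fixed}, and at most three in
Theorem~\ref{thm:PDE-fixed}.

\subsection{Further requirements on the damping coefficient}

The last statement is \cite[Theorem~2.8]{GGH}, with a smaller bound on the
period.

\begin{thm}[Single ODE, slowly varying coefficient]\label{thm:lip}
Let $R>0$ and $0<\ep<\lambda$. There are a time
\[
0<t_0\leq\frac{12R+2(\pi+1)}{\ep}
\]
and a $t_0$-periodic, $\ep$-Lipschitz coefficient $\delta\geq\lambda-\ep$
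for which all solutions to~\eqref{eq:ODE} satisfy~\eqref{eq:decay}.
\end{thm}

\section{Heuristics}\label{sec:heuristics}

This section is only motivation, and the proofs do not depend on it.

Without damping, the point $(\lambda u,u')$ turns in the phase plane with
angular speed $\lambda$. An observer who turns with it sees the solution at
rest. For this observer it is the direction of the friction that moves: in a
quarter period it passes from one coordinate axis to the other.

Along the way, friction damps the two coordinates at rates
$2\delta\sin^2(\lambda t)$ and $2\delta\cos^2(\lambda t)$, and it feeds each
of them into the other at rate $\delta\sin(2\lambda t)$. We want much
damping and little exchange. For the singular coefficient
$\delta(t)=\ep/\sin(2\lambda t)$ the three rates are
\[
\ep\tan(\lambda t),\qquad\ep\cot(\lambda t),\qquad\ep.
\]
The first two have infinite integral on $(0,\tau)$, however small $\ep$ is.
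So the two wishes are compatible, and~\eqref{eq:key} measures how well a
bounded coefficient fulfils them.

\section{Proofs}\label{sec:proofs}

We may regard all Hilbert spaces as real. By the spectral theorem, $H$ is
the orthogonal sum of the eigenspaces of $A$. The component $u_k$ of a
solution to~\eqref{eq:PDE} solves~\eqref{eq:ODE} with $\lambda=\lambda_k$,
and $E=\sum_kE_k$. Since $E_k'=-4\delta|u_k'|^2$, \emph{each $E_k$ is
nonincreasing, whatever the coefficient}. We use this throughout.

If $\delta$ is $t_0$-periodic, then~\eqref{eq:decay} holds as soon as all
solutions satisfy
\begin{equation}\label{eq:one-period}
E(t_0)\leq e^{-Rt_0}E(0).
\end{equation}
Indeed, with $j:=\lfloor t/t_0\rfloor$, iteration gives
$E(t)\leq E(jt_0)\leq e^{-Rjt_0}E(0)$, and $jt_0\geq(t-t_0)^+$.

Fix one of the two regularity classes. A \emph{block} is a nonnegative
function on a bounded interval which is, according to this choice, a step
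function or a $C^\infty$ function vanishing near the endpoints. Placing
blocks one after another preserves the chosen regularity.

\subsection{Ordinary differential equations and systems}

\begin{lemma}[Quarter-period inequality]\label{lem:key}
Let $\lambda>0$ and $\tau:=\pi/(2\lambda)$. Suppose that
$\delta(\tau-t)=\delta(t)$ on $[0,\tau]$. Then every solution
to~\eqref{eq:ODE}, with values in any Hilbert space,
satisfies~\eqref{eq:key}.
\end{lemma}

\begin{proof}
Let $z:=(p,q)$, where
\[
p:=\lambda u\cos(\lambda t)-u'\sin(\lambda t),
\qquad
q:=\lambda u\sin(\lambda t)+u'\cos(\lambda t).
\]
Then $|z|^2=E$ and $u'=q\cos(\lambda t)-p\sin(\lambda t)$.
From~\eqref{eq:ODE} we get
\begin{align*}
p'&=\phantom{-}2\delta u'\sin(\lambda t)
   =-2\delta\sin^2(\lambda t)\,p+\delta\sin(2\lambda t)\,q,\\
q'&=-2\delta u'\cos(\lambda t)
   =-2\delta\cos^2(\lambda t)\,q+\delta\sin(2\lambda t)\,p.
\end{align*}
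Treating the last term of each line as a forcing term, we find
\[
z(\tau)=D(0)z(0)+\int_0^\tau\delta(t)\sin(2\lambda t)\,
D(t)\bigl(q(t),p(t)\bigr)\,dt,
\]
where $D(t)$ is the diagonal matrix with entries
\[
\exp\left(-2\int_t^\tau\delta(s)\sin^2(\lambda s)\,ds\right),
\qquad
\exp\left(-2\int_t^\tau\delta(s)\cos^2(\lambda s)\,ds\right).
\]
These entries lie in $(0,1]$, so
$|D(t)(q(t),p(t))|\leq|z(t)|\leq|z(0)|$. The substitution $s\mapsto\tau-s$
shows that the two entries of $D(0)$ are equal. Their product is
$\exp(-2\int_0^\tau\delta)$, so each of them is $\exp(-\int_0^\tau\delta)$.
Now~\eqref{eq:key} is the triangle inequality.
\end{proof}

\begin{lemma}[Finitely many frequencies]\label{lem:low}
Let $T$ be given by~\eqref{eq:T}. For every $\eta>0$ there is a block on
$[0,T]$ for which all solutions to~\eqref{eq:system} satisfy
$E_k(T)\leq\eta E_k(0)$ for $k=1,\ldots,n$.
\end{lemma}

\begin{proof}
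Let $\psi$ be the indicator function of $(0,1)$ or, in the smooth case, a
nonnegative function in $C_c^\infty((0,1))$ with integral~1. Set
$\tau_k:=\pi/(2\lambda_k)$. For $m$ so large that $m^2\tau_k\geq2$ for all
$k$, consider the symmetric blocks
\[
\delta_k(t):=m^3\left[\psi(m^2t)+\psi\bigl(m^2(\tau_k-t)\bigr)\right],
\qquad t\in[0,\tau_k].
\]
The integral of $\delta_k$ is $2m$, and
$\sin(2\lambda_kt)\leq2\lambda_k/m^2$ on its support. By
Lemma~\ref{lem:key}, this block multiplies $E_k$ by at most
$(e^{-2m}+4\lambda_k/m)^2$, which is less than $\eta$ for all $k$ when $m$
is large. The other blocks do not increase $E_k$, so it is enough to place
$\delta_1,\ldots,\delta_n$ one after another.
\end{proof}

\subsubsection*{Proof of Theorems~\ref{thm:ODE-fixed} and~\ref{thm:ODE-any}}

For the first theorem, repeat periodically the block of Lemma~\ref{lem:low}
with $\eta=e^{-RT}$. For the second, use on $[(j-1)T,jT]$ the block with
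$\eta=\varphi((j+1)T)$, for each $j\geq1$. If $t\in[jT,(j+1)T]$, then
$E(t)\leq E(jT)\leq\varphi((j+1)T)E(0)\leq\varphi(t)E(0)$.\qed

\begin{rmk}\label{rmk:analytic}
For the single equation, Theorem~\ref{thm:ODE-fixed} also holds with the
positive analytic coefficient
\[
\delta(t)=\frac{\ep}{\sqrt{\sigma^2+\sin^2(2\lambda t)}},
\]
which is symmetric and $\tau$-periodic. The second integral
in~\eqref{eq:key} is at most $\ep\tau$, and the first tends to $+\infty$ as
$\sigma\to0$. It suffices to take first $\ep>0$ and then $\sigma>0$ small
enough.
\end{rmk}

\subsection{Partial differential equations}

\subsubsection*{Proof of Theorem~\ref{thm:PDE-fixed}}

Set $M:=R+\lambda_1$, and let $\lambda_1,\ldots,\lambda_n$ be the
frequencies that do not exceed $\sqrt2M$. Then $t_0=2T$, with $T$ as
in~\eqref{eq:T}. On $[0,T]$ we use the block of Lemma~\ref{lem:low} with
$\eta=e^{-Rt_0}$. On $[T,2T]$ we use any block that equals $M$ on an
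interval $[a,b]$ of length $T-1/(2M)$. This length is positive because
$2MT\geq\lambda_1t_0\geq\pi$. We then extend $\delta$ periodically.

It suffices to check~\eqref{eq:one-period} for each $E_k$. For $k\leq n$ it
holds by the choice of the first block. For $k>n$, consider the modified
energy $F_k:=E_k+2M\langle u_k,u_k'\rangle$. It satisfies
\[
|F_k-E_k|\leq\frac{M}{\lambda_k}E_k\leq\frac{E_k}{\sqrt2},
\]
and on $[a,b]$
\[
F_k'=-2M|u_k'|^2-2M\lambda_k^2|u_k|^2-4M^2\langle u_k,u_k'\rangle=-2MF_k.
\]
Since $2M(b-a)=Rt_0+\lambda_1t_0-1\geq Rt_0+2$, we conclude that
\[
E_k(t_0)\leq E_k(b)\leq\frac{\sqrt2+1}{\sqrt2-1}\,e^{-2M(b-a)}E_k(a)
\leq6e^{-2}e^{-Rt_0}E_k(0)\leq e^{-Rt_0}E_k(0).
\]
This completes the proof.\qed

\subsubsection*{Proof of Theorem~\ref{thm:PDE-top}}

Choose a positive nondecreasing sequence $R_j\to+\infty$, defined for
$j\geq j_0$, such that
\begin{equation}\label{eq:Rj}
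\ell(R_j)\leq2^j.
\end{equation}
For instance, for large $j$ one can take the largest positive integer
$R\leq j$ with $\ell(R)\leq2^j$.

The previous proof provides a block of length $\ell(R_j)$ that multiplies
the energy by at most $\exp(-R_j\ell(R_j))$. Place in $[2^j,2^{j+1}]$ as
many consecutive copies of it as will fit, for every $j\geq j_0$, and set
$\delta=0$ elsewhere. By~\eqref{eq:Rj} the copies cover at least half of
that interval. Hence, for $2^{j+1}\leq t<2^{j+2}$,
\[
E(t)\leq E(2^{j+1})\leq E(0)\exp(-2^{j-1}R_j)\leq E(0)\exp(-R_jt/8).
\]
Set $\varphi(t):=\exp(-R_jt/8)$ for these $t$, and $\varphi(t):=1$ for
$t<2^{j_0+1}$. This function is nonincreasing, and it decays faster than
every exponential because $R_j\to+\infty$.\qed

\subsection{Further requirements on the damping coefficient}

\subsubsection*{Proof of Theorem~\ref{thm:lip}}

Set $\mu:=\lambda-\ep$, $\omega:=\sqrt{\lambda^2-\mu^2}$ and
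$L:=(6R+1)/(2\ep)$, and note that $\omega>\ep$. We start from a tent
followed by a plateau,
\[
\delta(t):=\mu+\ep\,(L-|t-L|)^+.
\]
Let $X(t)$ be the $2\times2$ matrix that sends $(\lambda u(0),u'(0))$ to
$(\lambda u(t),u'(t))$.

For $t\geq2L$ every solution is a combination of $e^{-\mu t}\cos(\omega t)$
and $e^{-\mu t}\sin(\omega t)$. Therefore $X(2L+\pi/\omega)$ is a negative
multiple of $X(2L)$, and the trace of $X(s)$ vanishes for some
$s\in[2L,2L+\pi/\omega]$. The Cayley--Hamilton theorem and Liouville's
formula give
\[
X(s)^2=-\det X(s)\cdot I,
\qquad
\det X(s)=\exp\left(-2\int_0^s\delta(t)\,dt\right)\leq e^{-2\ep L^2}.
\]

Now restrict $\delta$ to $[0,s]$, extend it periodically, and set $t_0:=2s$.
The new coefficient is at least $\mu$, and it is $\ep$-Lipschitz because
$\delta(0)=\delta(s)$. The evolution over $[0,t_0]$ is $X(s)^2$, so
$E(t_0)\leq e^{-4\ep L^2}E(0)$. Finally,
\[
t_0\leq4L+\frac{2\pi}{\ep}=\frac{12R+2(\pi+1)}{\ep},
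\qquad
4\ep L^2=\frac{36R^2+12R+1}{\ep}\geq Rt_0,
\]
which gives the bound on the period and~\eqref{eq:one-period}.\qed

\section{Applications to PDEs}\label{sec:applications}

Let $\Omega\subseteq\mathbb{R}^d$ be a smooth bounded domain, let
$H=L^2(\Omega)$, and let $V\geq0$ be bounded and measurable. The examples
of~\cite[section~5]{GGH} are the wave equation, where $A=-\Delta+V$ with
Dirichlet conditions, and the plate equation, where $A=\Delta^2+V$ with
clamped or simply supported conditions.

By the classical eigenvalue asymptotics~\cite{W,A}, one has
$\lambda_k\geq ck^\beta$, with $\beta=1/d$ for waves and $\beta=2/d$ for
plates. Listing eigenvalues without repetitions preserves this lower bound.
Here $c$ and $C$ denote positive constants that depend only on $A$.

For $R\geq2$ the sum defining $\ell(R)$ thus has at most $CR^{1/\beta}$
terms. It follows that $\ell(R)\leq CR^{(1-\beta)/\beta}$ if $\beta<1$, and
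$\ell(R)\leq C\log R$ if $\beta=1$. For large $j$, condition~\eqref{eq:Rj}
is then met by $R_j=(2^j/C)^{\beta/(1-\beta)}$ and by $R_j=\exp(2^j/C)$,
respectively. Since $2^j>t/4$ in the definition of $\varphi(t)$, for large
$t$ we obtain the following bounds.
\[
\renewcommand{\arraystretch}{1.5}
\begin{array}{|c|c||c|c|}
\hline
\text{Equation} & d & \text{Bound on }\varphi(t) &
\text{Rate given in \cite{GGH}}\\
\hline\hline
\text{wave} & 1 & \exp(-e^{ct}) & \exp(-ct^2/\log t)\\
\hline
\text{wave} & \geq2 & \exp(-ct^{d/(d-1)}) & \exp(-ct^{2d/(2d-1)})\\
\hline
\text{plate} & 2 & \exp(-e^{ct}) & \exp(-ct^2/\log t)\\
\hline
\text{plate} & \geq3 & \exp(-ct^{d/(d-2)}) & \exp(-ct^{d/(d-1)})\\
\hline
\end{array}
\]
The beam ($d=1$) is omitted because~\cite{GGH} already gives arbitrary rates
in that case. We make no claim that the third column is optimal.

\end{document}
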